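\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{hyp}[thm]{Assumption}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\I}{\mathbb I}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\cV}{\mathcal V}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\PT}{\mathcal{PT}}
\newcommand{\sfS}{\mathsf S}
\newcommand{\sfH}{\mathsf H}
\newcommand{\ii}{\mathrm i}
\newcommand{\lm}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\sap}{\sigma_{\rm app}}
\newcommand{\wto}{\rightharpoonup}
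\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Spectra of definite type of tensor sums]{Spectra of definite type of tensor sums: an exact description and an application to waveguides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the spectral points of definite type and of type $\pi$ of the operator $T_1\otimes I_2+I_1\otimes T_2$. If one factor is $J$-self-adjoint and a semigroup condition holds, the type of a point can be tested on elementary tensors. For m-sectorial factors this replaces the inclusions of Lotoreichik and Siegl by equalities, with no need for their reducing projections. Neither hypothesis can be dropped. For the $\PT$-symmetric waveguide we prove that the non-real eigenvalues created by a generic decaying $\PT$-symmetric potential accumulate exactly at the half-line that starts at the second threshold. The known region of spectral stability is therefore the largest possible.
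\end{abstract}

\maketitle

\section{Introduction}

Let $J$ be a bounded symmetric involution in a Hilbert space. A spectral point $\lm$ of a closed operator $T$ is of definite type if $(Jf,f)$ keeps a strict sign along all approximate eigensequences at $\lm$. It is of type $\pi$ if this is required of weakly null sequences only. When $T$ is $J$-self-adjoint, that is $T=JT^*J$, these notions locate the parts of the real axis that stay free of nearby non-real spectrum under small and under compact perturbations, respectively; see \cite{ABJT,AJT,LMM}.

Lotoreichik and Siegl \cite{LS} studied the points of definite type of
\begin{equation}\label{sum}
T_1\otimes I_2+I_1\otimes T_2
\end{equation}
with respect to $J_1\otimes J_2$, for m-sectorial $T_1$ and $T_2$. Their abstract result \cite[Thm.~2.5]{LS} gives sufficient conditions. It presupposes projections that reduce the factors and have uniformly definite ranges, and it leaves out the spectrum of the remaining part of the operator. Where a product of two positive parts meets a product of two negative parts, it also needs an angle condition. We know of no later improvement.

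Here we find the types exactly and assume no projections. Let one factor be $J_k$-self-adjoint. If both factors are m-sectorial, then a point $\lm$ of the approximate point spectrum is of positive type \emph{if and only if} in every decomposition $\lm=z_1+z_2$ into approximate eigenvalues of $T_1$ and $T_2$ the two summands have the same definite type. There are analogous rules for negative type and for type $\pi$ (Theorem~\ref{thm:formulas}). They come from a more general principle: the type can be tested on elementary tensors (Theorem~\ref{thm:main}). This holds for all pairs of semigroup generators, and for an arbitrary closed $T_2$ if $T_1$ or $\ii T_1$ generates a group.

The principle is false without symmetry, and also without a generation hypothesis (Proposition~\ref{prop:sharp}). Since \cite[Thm.~2.5]{LS} does not assume symmetry, we also give a necessary and sufficient condition for arbitrary m-sectorial factors (Proposition~\ref{prop:nosym}).

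We apply the results to the $\PT$-symmetric waveguide of Borisov and Krej\v ci\v r\'{\i}k \cite{BK}, whose spectrum is $[\mu_0,\infty)$ with thresholds $\mu_0\le\mu_1\le\dots$. It is proved in \cite{LS} that small $\PT$-symmetric perturbations create no non-real spectrum near compact subsets of $[\mu_0,\mu_1)$, and that decaying ones create no accumulation of non-real eigenvalues there. Instability is shown there for one exceptional value of the coupling. For every value of the coupling we show that:
\begin{enumerate}[(i)]
\item the spectrum of type $\pi$ can be computed completely, also in the presence of a bounded real longitudinal potential (Theorem~\ref{thm:pi});
\item arbitrarily small $\PT$-symmetric potentials create non-real eigenvalues near any point of $[\mu_1,\infty)$ (Proposition~\ref{prop:one});
\item for a generic decaying $\PT$-symmetric potential, the non-real eigenvalues accumulate at every point of $[\mu_1,\infty)$ and nowhere else in $\C$ (Theorem~\ref{thm:generic}).
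\end{enumerate}

Our main tool, Lemma~\ref{lem:loc}, combines two known ideas. One is the theorem of Langer, Markus and Matsaev \cite{LMM} that spectrum of positive type carries a positive spectral subspace. The other is the use of Plancherel's theorem in the spectral theory of Hilbert space semigroups \cite{Pr}. The spectrum and the approximate point spectrum of \eqref{sum}, without signs, were studied by Herbst \cite{He} and Ichinose \cite{Ic}, among others. Item (iii) follows the scheme of B\"ogli \cite{Bo}, who treated complex potentials in $\R^d$ with no symmetry constraint. Non-real eigenvalues that emerge from internal thresholds of self-adjoint waveguides were found in \cite{BZZ}.

\subsection{Notation and basic notions}

Scalar products are linear in the first entry, and $\wto$ denotes weak convergence. We write $[f]:=(Jf,f)$, where $J$ is the involution of the space that contains $f$. An \emph{approximate eigensequence} for a closed densely defined operator $T$ at $\lm$ is a sequence of unit vectors $f_n\in\dom T$ with $(T-\lm)f_n\to0$.

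Let $\cW(T,\lm)\subset[-1,1]$ be the set of all accumulation values of $[f_n]$ along such sequences. It is closed, by a diagonal argument. Let $\cW_{\rm e}(T,\lm)$ be the subset obtained from sequences with $f_n\wto0$. The approximate point spectrum is $\sap(T)=\{\lm\colon\cW(T,\lm)\ne\varnothing\}$, and we put $\sigma_{\rm e}(T):=\{\lm\colon\cW_{\rm e}(T,\lm)\ne\varnothing\}$.

\begin{dfn}\label{def:type}
Let $\lm\in\sap(T)$. We write $\lm\in\sigma_{\pm\pm}(T)$, and call $\lm$ of \emph{positive} (\emph{negative}) \emph{type}, if $\pm\cW(T,\lm)\subset(0,1]$. We write $\lm\in\sigma_{\pi_\pm}(T)$, and call $\lm$ of \emph{type} $\pi_\pm$, if $\pm\cW_{\rm e}(T,\lm)\subset(0,1]$. Finally, $\sigma_{00}(T):=\sap(T)\setminus(\sigma_{++}(T)\cup\sigma_{--}(T))$.
\end{dfn}

These are the usual notions; for type $\pi$ see Appendix~\ref{app}.

\section{Types of spectral points of tensor sums}

Let $T_k$ be closed densely defined operators and $J_k$ bounded symmetric involutions in Hilbert spaces $\cH_k\neq\{0\}$, $k=1,2$. With $\odot$ denoting the algebraic tensor product, put
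\[
\sfS:=\overline{T_1\odot I_2+I_1\odot T_2},\quad A_1:=\overline{T_1\odot I_2},\quad A_2:=\overline{I_1\odot T_2},\quad J:=J_1\otimes J_2 .
\]
The closures exist because the adjoints are defined on $\dom T_1^*\odot\dom T_2^*$. This set is a core for $A_2^*$; see \cite[\S7.5]{Sch}. Testing against it gives
\begin{equation}\label{dom}
G\in\dom\sfS\cap\dom A_1\quad\Longrightarrow\quad G\in\dom A_2,\quad A_2G=\sfS G-A_1G .
\end{equation}

\begin{hyp}\label{hyp}
We have $T_1=J_1T_1^*J_1$, and at least one of the following holds:
\begin{enumerate}[\upshape(a)]
\item $-T_1$ and $-T_2$ generate $C_0$-semigroups;
\item $T_1$ or $\ii T_1$ generates a $C_0$-group.
\end{enumerate}
\end{hyp}

Nothing relates $T_2$ to $J_2$. Condition (a) holds for m-sectorial operators \cite[\S IX.1]{Ka}.

A \emph{product sequence} at $\lm$ is an approximate eigensequence for $\sfS$ at $\lm$ of the form $f_n\otimes g_n$, with unit vectors $f_n\in\dom T_1$ and $g_n\in\dom T_2$. For such vectors $f,g$, and for $z=(T_1f,f)$, $z'=(T_2g,g)$, orthogonality gives
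\[
\|(\sfS-\lm)(f\otimes g)\|^2=\|(T_1-z)f\|^2+\|(T_2-z')g\|^2+|z+z'-\lm|^2 .
\]
So $f_n\otimes g_n$ is a product sequence exactly when there are $z_n\in\C$ with
\begin{equation}\label{prod}
(T_1-z_n)f_n\to0,\qquad (T_2-\lm+z_n)g_n\to0 .
\end{equation}
Let $\cW^\otimes(\lm)\subset\cW(\sfS,\lm)$ and $\cW_{\rm e}^\otimes(\lm)\subset\cW_{\rm e}(\sfS,\lm)$ be the subsets obtained from product sequences. Since $[f\otimes g]=[f][g]$, they are defined in terms of the factors alone.

We start with the elementary part, which extends \cite[Prop.~2.2]{LS}.

\begin{prop}\label{prop:easy}
Let $T_1$ and $T_2$ be m-sectorial. Then, with unions over $z_1+z_2=\lm$,
\begin{align*}
\cW^\otimes(\lm)&=\bigcup\cW(T_1,z_1)\,\cW(T_2,z_2),\\
\cW_{\rm e}^\otimes(\lm)&=\bigcup\big(\cW_{\rm e}(T_1,z_1)\,\cW(T_2,z_2)\cup\cW(T_1,z_1)\,\cW_{\rm e}(T_2,z_2)\big).
\end{align*}
\end{prop}

\begin{proof}
The inclusions $\supset$ are clear. In \eqref{prod}, the numbers $z_n$ and $\lm-z_n$ lie within $o(1)$ of the numerical ranges of $T_1$ and $T_2$. Hence $\Re z_n$ is bounded, and by sectoriality so is $z_n$. Pass to a subsequence along which $z_n$, $[f_n]$ and $[g_n]$ converge, $f_n\wto f$ and $g_n\wto g$. Then $f_n\otimes g_n\wto f\otimes g$, and this limit vanishes only if $f=0$ or $g=0$.
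\end{proof}

Two lemmas lead from general approximate eigensequences to product sequences. The first localizes a sequence with respect to a commuting generator while keeping the sign of a quadratic form.

\begin{lem}\label{lem:loc}
Let $Q$ be bounded and self-adjoint, and let $U(t)=e^{-tB}$ be a $C_0$-semigroup with $U(t)\sfS\subset\sfS U(t)$. Let $\{F_n\}$ be an approximate eigensequence for $\sfS$ at $\lm$ such that, for some $c,\omega>0$ and all $t\ge0$,
\begin{equation}\label{loc.hyp}
\limsup_{n\to\infty}\,(QU(t)F_n,U(t)F_n)\le0,\qquad \liminf_{n\to\infty}\|U(t)F_n\|\ge ce^{-\omega t}.
\end{equation}
Then there are an approximate eigensequence $\{G_m\}\subset\dom B$ for $\sfS$ at $\lm$ and numbers $\zeta_m\in\C$ with a common real part such that
\[
(B-\zeta_m)G_m\to0,\qquad\limsup_{m\to\infty}\,(QG_m,G_m)\le0 .
\]
If $F_n\wto0$, one can arrange that $G_m\wto0$.
\end{lem}

\begin{proof}
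After passing to a subsequence, the functions $t\mapsto\|U(t)F_n\|^2$ converge weak-$*$ in $L^\infty$ on every bounded interval to a function $w$. It is exponentially bounded, and $w(t)\ge c^2e^{-2\omega t}$ a.e.\ by Fatou's lemma. Therefore
\[
\eta:=\sup\Big\{s\in\R\colon\int_0^\infty e^{2st}w(t)\,dt<\infty\Big\}
\]
is finite. Fix $\gamma>0$, and for $r>1$ put
\[
\varphi_r(t):=\min\{t,1\}\exp\big(\eta t+\gamma r-\gamma|t-r|\big).
\]
By the choice of $\eta$, the integral $\int\varphi_r^2w$ is finite and tends to infinity with $r$. We have $|\varphi_r'-\eta\varphi_r|=\gamma\varphi_r$ a.e.\ on $(1,\infty)$, and $\varphi_r$ does not depend on $r$ on $[0,1]$. Hence $\int|\varphi_r'-\eta\varphi_r|^2w\le2\gamma^2\int\varphi_r^2w$ for large $r$. Multiplying by $\min\{1,(L-t)_+\}$ with $L$ large, we get a real Lipschitz function $\varphi$ with compact support, $\varphi(0)=0$ and
\begin{equation}\label{phi}
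\int_0^\infty|\varphi'-\eta\varphi|^2w\,dt<3\gamma^2\int_0^\infty\varphi^2w\,dt .
\end{equation}

For $\xi\in\R$ set $G_{n,\xi}:=\int_0^\infty\varphi(t)e^{\ii\xi t}U(t)F_n\,dt$. This vector lies in $\dom B\cap\dom\sfS$, and
\begin{align*}
(B-\eta-\ii\xi)G_{n,\xi}&=\int_0^\infty(\varphi'-\eta\varphi)(t)\,e^{\ii\xi t}U(t)F_n\,dt,\\
(\sfS-\lm)G_{n,\xi}&=\int_0^\infty\varphi(t)e^{\ii\xi t}U(t)(\sfS-\lm)F_n\,dt .
\end{align*}
Let $\Pi$ be any orthogonal projection of finite rank if $F_n\wto0$, and let $\Pi=0$ otherwise. In both cases $\Pi U(t)F_n\to0$. Define
\[
\Phi_\xi(G):=\gamma(QG,G)+\|(B-\eta-\ii\xi)G\|^2+\|(\sfS-\lm)G\|^2+\|\Pi G\|^2-3\gamma^2\|G\|^2 .
\]
Apply Plancherel's theorem to each term. By \eqref{loc.hyp}, Fatou's lemma and \eqref{phi},
\[
\limsup_{n\to\infty}\frac1{2\pi}\int_\R\Phi_\xi(G_{n,\xi})\,d\xi\le\int_0^\infty\big(|\varphi'-\eta\varphi|^2-3\gamma^2\varphi^2\big)w\,dt<0 .
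\]
So $\Phi_\xi(G)<0$ for some $\xi$ and some unit vector $G\in\dom B\cap\dom\sfS$. This gives $(QG,G)<3\gamma$ and
\[
\|(B-\eta-\ii\xi)G\|^2+\|(\sfS-\lm)G\|^2+\|\Pi G\|^2<3\gamma^2+\gamma\|Q\| .
\]
Let $G_m$ and $\zeta_m=\eta+\ii\xi$ be obtained in this way for $\gamma=1/m$. If $F_n\wto0$, we let $\Pi$ project onto the span of $G_1,\dots,G_{m-1}$. Then $(G_m,G_j)\to0$ for each $j$, and so $G_m\wto0$.
\end{proof}

The second lemma separates the variables. It needs neither symmetry nor semigroups.

\begin{lem}\label{lem:sep}
Let $\{G_m\}\subset\dom A_1$ be an approximate eigensequence for $\sfS$ at $\lm$ with $\limsup[G_m]\le0$ and $(A_1-z_m)G_m\to0$ for some $z_m\in\C$. Then there is a product sequence at $\lm$ with $\limsup[f_m\otimes g_m]\le0$. If $G_m\wto0$, it can be chosen weakly null.
\end{lem}

\begin{proof}
For $z\in\C$ and $\delta>0$, let $E_1$ and $E_2$ be the spectral projections of $|T_1-z|$ and $|T_2-\lm+z|$ for $[0,\delta]$, and let $E:=E_1\otimes E_2$. Then
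\begin{equation}\label{cut}
\delta\|G-EG\|\le\|(A_1-z)G\|+\|(A_2-\lm+z)G\|,\qquad G\in\dom A_1\cap\dom A_2 .
\end{equation}
The compression of $J_k$ to $\ran E_k$ is a self-adjoint contraction. By the spectral theorem, it is within $\delta$ in norm of a self-adjoint contraction that is diagonal in some orthonormal basis. Call these bases $\{e_i\}$ for $k=1$ and $\{e_j'\}$ for $k=2$. Replacing both compressions by the diagonal operators changes $[\,\cdot\,]$ by at most $2\delta$ on unit vectors of $\ran E$. Hence, for $G'=\sum c_{ij}\,e_i\otimes e_j'\in\ran E$,
\begin{equation}\label{avg}
\sum|c_{ij}|^2\,[e_i\otimes e_j']\le[G']+4\delta\|G'\|^2 .
\end{equation}
Also $\|(T_1-z)e_i\|\le\delta$ and $\|(T_2-\lm+z)e_j'\|\le\delta$.

By \eqref{dom}, $(A_2-\lm+z_m)G_m\to0$. Take $z=z_m$, and let $\delta=\delta_m\to0$ so slowly that \eqref{cut} gives $G_m-EG_m\to0$. By \eqref{avg} with $G'=EG_m$, some basis vector $f_m\otimes g_m:=e_i\otimes e_j'$ satisfies $[f_m\otimes g_m]\le[G_m]+o(1)$. This proves the first claim.

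Now let $G_m\wto0$. Suppose first that $|z_m|\to\infty$ along a subsequence. For $h\in\dom T_1^*$ we have $z_m(f_m,h)=(f_m,T_1^*h)+o(1)$, so $f_m\wto0$ along that subsequence and we are done.

Otherwise we may assume that $z_m=z$ is constant. Fix $\delta$, and with it the two bases. Then $G_m-EG_m\to0$, and each coefficient $c_{ij}$ of $EG_m$ tends to zero. Suppose that only finitely many pairs satisfy $[e_i\otimes e_j']\le5\delta$. Then the left side of \eqref{avg} has lower limit at least $5\delta$, while the right side has upper limit at most $4\delta$, which is absurd. So these pairs give an infinite orthonormal family. For $\delta=1/m$, choose a member of this family whose projection onto the span of the earlier choices has norm at most $1/m$. The result is a weakly null product sequence with the required sign.
\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:main}
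Let Assumption~\ref{hyp} hold. Then $\lm\in\sap(\sfS)$ if and only if $\cW^\otimes(\lm)\ne\varnothing$, and for such $\lm$:
\begin{enumerate}[\upshape(i)]
\item $\lm\in\sigma_{\pm\pm}(\sfS)$ if and only if $\pm\cW^\otimes(\lm)\subset(0,1]$;
\item $\lm\in\sigma_{\pi_\pm}(\sfS)$ if and only if $\pm\cW_{\rm e}^\otimes(\lm)\subset(0,1]$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\{F_n\}$ be an approximate eigensequence for $\sfS$ at $\lm$ with $\limsup[F_n]\le0$. We construct a product sequence with the same property, weakly null if $\{F_n\}$ is. Replacing $J_2$ by $-J_2$ gives the same for the opposite sign, and all the assertions follow. By Lemma~\ref{lem:sep} it is enough to find a sequence that satisfies the hypotheses of that lemma. Every step below preserves weak convergence to zero. We use that $X\otimes I_2$ commutes with $\sfS$ whenever $X$ is bounded and $XT_1\subset T_1X$.

\emph{Step 1: $\ii T_1$ generates a group.} Let $U(t):=e^{-\ii tT_1}\otimes I_2$. Since $J_1T_1$ is symmetric, $U(t)^*JU(t)=J$. The lower bound in \eqref{loc.hyp} holds because $U$ is a group. Lemma~\ref{lem:loc} with $B=\ii A_1$ and $Q=J$ gives the required sequence.

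\emph{Step 2: localization for the resolvent.} In the remaining cases $-T_1$ generates a semigroup, so there is a real $\tau\in\rho(T_1)$. The operator $R:=(T_1-\tau)^{-1}\otimes I_2$ is bounded and commutes with $\sfS$, and $JR$ is self-adjoint. Thus the group $e^{\ii tR}$ preserves $[\,\cdot\,]$. Apply Lemma~\ref{lem:loc} with $B=-\ii R$ and $Q=J$, and pass to a subsequence. We obtain an approximate eigensequence $\{G_m\}$ and a number $\zeta$ with
\[
(R-\zeta)G_m\to0,\qquad\limsup[G_m]\le0 .
\]
If $\zeta\ne0$, put $G_m':=\zeta^{-1}RG_m\in\dom A_1$. Then $G_m'-G_m\to0$, $(\sfS-\lm)G_m'\to0$ and
\[
(A_1-\tau-\zeta^{-1})G_m'=\zeta^{-1}(G_m-G_m')\to0 .
\]
After normalization this is the required sequence.

\emph{Step 3: the case $\zeta=0$.} Let $U(t):=e^{-tT_1}\otimes I_2$. We claim that $\{G_m\}$ satisfies the lower bound in \eqref{loc.hyp}. This is clear if $U$ is a group. In case (a), the semigroup $e^{-tT_1}\otimes e^{-tT_2}$ has generator $-\sfS$, because $\dom T_1\odot\dom T_2$ is dense and invariant. Hence $e^{-t\sfS}G_m-e^{-t\lm}G_m\to0$, and
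\[
\liminf_{m\to\infty}\|U(t)G_m\|\ge e^{-t\Re\lm}\,\|e^{-tT_2}\|^{-1},
\]
which proves the claim.

Since $RU(t)G_m=U(t)RG_m\to0$, Lemma~\ref{lem:loc} applies with $B=A_1$ and $Q=R^*R$. It gives an approximate eigensequence $\{\widetilde G_m\}$ and numbers $z_m$ with a common real part such that $(A_1-z_m)\widetilde G_m\to0$ and $R\widetilde G_m\to0$. From
\[
\widetilde G_m+(\tau-z_m)R\widetilde G_m=R(A_1-z_m)\widetilde G_m\to0
\]
we see that $|z_m|\to\infty$, and so $|\Im z_m|\to\infty$. As $JA_1$ is symmetric,
\[
(\Im z_m)[\widetilde G_m]=-\Im\big(J(A_1-z_m)\widetilde G_m,\widetilde G_m\big)\to0 .
\]
Thus $[\widetilde G_m]\to0$, and $\{\widetilde G_m\}$ is the required sequence.
\end{proof}

For sectorial factors the answer depends only on the types of their spectral points. Put
\begin{align*}
\cM_+&:=\big(\sigma_{++}(T_1)+\sigma_{++}(T_2)\big)\cup\big(\sigma_{--}(T_1)+\sigma_{--}(T_2)\big),\\
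\cM_-&:=\big(\sigma_{++}(T_1)+\sigma_{--}(T_2)\big)\cup\big(\sigma_{--}(T_1)+\sigma_{++}(T_2)\big),\\
\cM_0&:=\big(\sigma_{00}(T_1)+\sap(T_2)\big)\cup\big(\sap(T_1)+\sigma_{00}(T_2)\big).
\end{align*}
Unlike the set $\cM_0$ of \cite[\S2]{LS}, ours may meet $\cM_\pm$.

\begin{thm}\label{thm:formulas}
Let $T_1$ and $T_2$ be m-sectorial, and let $T_k=J_kT_k^*J_k$ for at least one $k$. Then $\sap(\sfS)=\sap(T_1)+\sap(T_2)$, and the following statements hold.
\begin{enumerate}[\upshape(i)]
\item $\sigma_{\pm\pm}(\sfS)=\cM_\pm\setminus(\cM_\mp\cup\cM_0)$ and $\sigma_{00}(\sfS)=\cM_0\cup(\cM_+\cap\cM_-)$.
\item Let $\nu\in\{+,-\}$. A point $\lm\in\sap(\sfS)$ is of type $\pi_\nu$ if and only if, whenever
\[
\lm=z_k+z_l,\quad \{k,l\}=\{1,2\},\quad z_k\in\sigma_{\rm e}(T_k),\quad z_l\in\sap(T_l),
\]
there are signs with $\nu_k\nu_l=\nu$, $z_k\in\sigma_{\pi_{\nu_k}}(T_k)$ and $z_l\in\sigma_{\nu_l\nu_l}(T_l)$.
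\end{enumerate}
\end{thm}

\begin{proof}
We may interchange the factors, so Assumption~\ref{hyp} holds. The product of two non-empty sets of real numbers is contained in $(0,\infty)$ exactly when both are contained in $(0,\infty)$ or both in $(-\infty,0)$. It is contained in $(-\infty,0)$ exactly when one is contained in each. Now combine Theorem~\ref{thm:main} with Proposition~\ref{prop:easy}.
\end{proof}

\begin{remark}
If both factors are symmetric, local spectral functions supply projections for \cite[Thm.~2.5]{LS}, as is noted there. In general no useful projections exist. Let $T_2$ be the unilateral shift, $e_0$ the first basis vector and $J_2=I_2-2(\cdot,e_0)e_0$. Only the trivial projections commute with $T_2$, so \cite[Thm.~2.5]{LS} says nothing. But $\sap(T_2)$ is the unit circle and contains no eigenvalues, so all approximate eigensequences are weakly null and the circle is of positive type. For $T_1=T_1^*\ge0$ and $J_1=I_1$, Theorem~\ref{thm:formulas} shows that all of $\sap(\sfS)$ is of positive type.
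\end{remark}

\begin{remark}
By induction, item (i) extends to any finite number of m-sectorial factors of which all but one are $J_k$-self-adjoint. An approximate eigenvalue of the sum has type $\nu$ if and only if each of its decompositions consists of points of definite type whose signs have product $\nu$.
\end{remark}

Without symmetry, exactly one further condition is needed. It concerns $\sfS$ itself; Proposition~\ref{prop:sharp}\,(i) below shows that the types of the factors cannot suffice.

\begin{prop}\label{prop:nosym}
Let $T_1$ and $T_2$ be arbitrary m-sectorial operators, let $\tau\in\rho(T_1)\cap\R$ and $R:=(T_1-\tau)^{-1}\otimes I_2$. A point $\lm\in\sap(\sfS)$ is of positive type if and only if $\lm\notin\cM_-\cup\cM_0$ and there is $b\in\R$ such that
\begin{equation}\label{sub}
\liminf_{n\to\infty}\big(\Im(JRF_n,F_n)+b[F_n]\big)\ge0
\end{equation}
for all approximate eigensequences for $\sfS$ at $\lm$. For negative type, replace $J_2$ by $-J_2$.
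\end{prop}

\begin{proof}
If $\lm$ is of positive type, then $\lm\notin\cM_-\cup\cM_0$ by Proposition~\ref{prop:easy}, and \eqref{sub} holds with $b=\|R\|/\min\cW(\sfS,\lm)$.

Conversely, assume \eqref{sub}, and suppose that some approximate eigensequence has $\limsup[F_n]\le0$. For each $s$, the vectors $F_n(s):=e^{\ii sR}F_n$ form an approximate eigensequence after normalization. Moreover,
\[
e^{-2bt}[F_n(t)]=[F_n]-2\int_0^te^{-2bs}\big(\Im(JRF_n(s),F_n(s))+b[F_n(s)]\big)\,ds .
\]
By \eqref{sub} and Fatou's lemma, $\limsup[F_n(t)]\le0$ for $t\ge0$. So Step~2 of the proof of Theorem~\ref{thm:main} goes through. The case $\zeta=0$ cannot occur. Indeed, Step~3 would give $|z_m|\to\infty$ with $z_m$ and $\lm-z_m$ within $o(1)$ of the numerical ranges of $A_1$ and $A_2$, contrary to sectoriality. Lemma~\ref{lem:sep} and Proposition~\ref{prop:easy} now give $\lm\in\cM_-\cup\cM_0$.
\end{proof}

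We finish by showing that both parts of Assumption~\ref{hyp} are needed.

\begin{prop}\label{prop:sharp}
\begin{enumerate}[\upshape(i)]
\item Let $T_1$ be any matrix whose eigenvalues are real and of definite type, but which is not $J_1$-self-adjoint. Then there are $T_2$ and $J_2$ in $\C^2$ such that $0\in\cM_+\setminus(\cM_-\cup\cM_0)$ and yet $0\in\sigma_{00}(\sfS)$.
\item There are $J_k$-self-adjoint operators $T_k$, with $T_1$ and $-T_2$ m-sectorial, such that $\cW^\otimes(0)=\varnothing$ and yet $0\in\sigma_{00}(\sfS)$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Every invertible Hermitian $2\times2$ matrix is the Gram matrix of a basis $v_1,v_2$ of $\C^2$ with respect to $(J_2\cdot,\cdot)$, for a suitable $J_2$. Since $T_1$ is not $J_1$-self-adjoint, one of two cases occurs.

In the first, $T_1u_j=z_ju_j$ with $z_1\ne z_2$ and $(J_1u_1,u_2)\ne0$. Take $T_2v_j=-z_jv_j$, $[v_j]=\eps[u_j]$ and $(J_2v_1,v_2)=1$. For small $\eps>0$, the form $[\,\cdot\,]$ is indefinite on the span of $u_1\otimes v_1,u_2\otimes v_2\in\ker\sfS$.

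In the second, $T_1u_1=zu_1$ and $(T_1-z)u_2=u_1\ne0$. Take $T_2v_1=-zv_1$, $(T_2+z)v_2=-v_1$ and the Gram matrix $\operatorname{diag}([u_1],-L[u_1])$. Then $\ker\sfS$ contains the positive vector $u_1\otimes v_1$ and the vector $u_1\otimes v_2+u_2\otimes v_1$, which is negative for large $L$.

In both cases every eigenvalue of $T_2$ has the same definite type as the opposite eigenvalue of $T_1$.

(ii) In $\ell^2(\N;\C^2)$ put $d_n:=2^n$, $N:=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ and
\[
J_k:=\bigoplus_n\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right),\qquad T_1:=\bigoplus_nd_n^2(1+N),\qquad T_2:=-\bigoplus_n\big(d_n^2(1+N)+d_n\big).
\]
These operators are $J_k$-self-adjoint, and $T_1$, $-T_2$ are m-sectorial because the numerical radius of $N$ is $1/2$. Outside the open discs of radius $d_n/2$ about $d_n^2$ we have $\|(T_1-z)^{-1}\|\le5$. Outside the open discs of radius $d_n/2$ about $d_n^2+d_n$ we have $\|(T_2+z)^{-1}\|\le5$. All these discs are disjoint, so \eqref{prod} is impossible for $\lm=0$.

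In the block with indices $(n,n)$, however, the vector
\[
F_n:=e_2\otimes e_2+d_n(e_1\otimes e_2-e_2\otimes e_1)-2d_n^2\,e_1\otimes e_1
\]
satisfies $\sfS F_n=-d_n\,e_2\otimes e_2$, $\|F_n\|\ge2d_n^2$ and $[F_n]=O(d_n^2)$. Hence $0\in\cW(\sfS,0)$.
\end{proof}

\section{Application: stability and instability in $\PT$-symmetric waveguides}

We first compute the spectrum of type $\pi$ of the separable waveguide, which bounds the set where non-real eigenvalues can accumulate. We then show that, without a longitudinal potential, this bound is attained.

\subsection{The model}

Let $\I:=(-a,a)$ and $\Omega:=\R\times\I$. A bounded potential is \emph{$\PT$-symmetric} if $V(x,-y)=\overline{V(x,y)}$. For such $V$ and for $\alpha\in L^\infty(\R;\C)$, let $\sfH_{\alpha,V}$ be the m-sectorial operator in $L^2(\Omega)$ associated with the form
\[
\|\nabla u\|^2+(Vu,u)+\int_\R\big(\alpha(x)|u(x,a)|^2+\overline{\alpha(x)}\,|u(x,-a)|^2\big)\,dx,\qquad u\in H^1(\Omega).
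\]
It is $J$-self-adjoint for $(Ju)(x,y)=u(x,-y)$ \cite[Rem.~3.2]{LS}. A function \emph{decays} if its essential supremum over $|x|>L$ tends to zero as $L\to\infty$. Let $\cV$ be the real Banach space of decaying $\PT$-symmetric potentials, with the norm $\|\cdot\|_\infty$.

\subsection{The separable operator and its spectrum of type $\pi$}

Let $\alpha_0\in\R$ and $V_0=V_0(x)\in L^\infty(\R;\R)$. Then $\sfH_{\ii\alpha_0,V_0}$ is the tensor sum of $T_1=-\partial_x^2+V_0$ in $L^2(\R)$ and of $T_2=-\partial_y^2$ in $L^2(\I)$ with $\psi'(\pm a)=-\ii\alpha_0\psi(\pm a)$. Here $J_1=I_1$ and $J_2=\cP$, where $(\cP\psi)(y)=\psi(-y)$.

We use the following facts from \cite{KBZ} and \cite[Props.~3.3, 3.4, Lem.~3.5]{LS}. The operator $T_2$ is $\cP$-self-adjoint and has compact resolvent. Its eigenvalues are $\alpha_0^2$ and $(\pi n/2a)^2$, $n\ge1$; we list them with algebraic multiplicity as $\mu_0\le\mu_1\le\dots$. A simple eigenvalue $\mu_j$ has the type $(-1)^j$. All eigenvalues are simple unless $2a|\alpha_0|/\pi$ is a positive integer. In that case exactly one of them, $\mu_*=\alpha_0^2$, is double; it has a one-dimensional eigenspace and is not of definite type. Finally, $\sigma(\sfH_{\ii\alpha_0,V_0})=\sigma(T_1)+\sigma(T_2)\subset\R$.

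Put $\cN_\nu:=\sigma_{\rm ess}(T_1)+\sigma_{\nu\nu}(T_2)$ for $\nu\in\{+,-,0\}$. These sets are closed.

\begin{thm}\label{thm:pi}
Let $\alpha_0\in\R$ and $V_0\in L^\infty(\R;\R)$.
\begin{enumerate}[\upshape(i)]
\item $\sigma_{\pi_\pm}(\sfH_{\ii\alpha_0,V_0})=\sigma(\sfH_{\ii\alpha_0,V_0})\setminus(\cN_\mp\cup\cN_0)$.
\item If $\alpha-\ii\alpha_0$ decays and $V-V_0\in\cV$, then the non-real spectrum of $\sfH_{\alpha,V}$ consists of isolated eigenvalues of finite multiplicity. Their accumulation points in $\C$ lie in $\cN_0\cup(\cN_+\cap\cN_-)$.
\end{enumerate}
\end{thm}

\begin{proof}
All spectral points of $T_1$ are of positive type, $\sigma_{\rm e}(T_1)=\sigma_{\rm ess}(T_1)$ and $\sigma_{\rm e}(T_2)=\varnothing$. So (i) follows from Theorem~\ref{thm:formulas}\,(ii).

In (ii), the resolvent difference of $\sfH_{\alpha,V}$ and $\sfH_{\ii\alpha_0,V_0}$ is compact \cite[Prop.~3.7]{LS}. The set $\rho(\sfH_{\ii\alpha_0,V_0})$ is connected and meets $\rho(\sfH_{\alpha,V})$. By the analytic Fredholm theorem, $\sfH_{\alpha,V}$ has only discrete spectrum in this set; in particular $\R\subset\overline{\rho(\sfH_{\alpha,V})}$. A real point outside $\cN_0\cup(\cN_+\cap\cN_-)$ is interior to a compact interval that misses $\cN_-\cup\cN_0$ or misses $\cN_+\cup\cN_0$. Now apply (i) and Theorem~\ref{thm:AJT}.
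\end{proof}

In \cite[Thm.~3.10]{LS}, accumulation is excluded outside the analogous set formed with $\sigma(T_1)$ in place of $\sigma_{\rm ess}(T_1)$.

\subsection{Non-real eigenvalues from small potentials}

From now on $V_0=0$ and $\sfH:=\sfH_{\ii\alpha_0,0}$, so that $\cN_0\cup(\cN_+\cap\cN_-)=[\mu_1,\infty)$. We use a weak and long periodic grating to couple two waves that travel in opposite directions. The limit problem is a coupled-mode system of the kind familiar from Bragg reflection.

\begin{prop}\label{prop:one}
Let $\lm\in(\mu_1,\infty)\setminus\sigma(T_2)$ and $\eps>0$. There is $V\in\cV$ with bounded support and $\|V\|_\infty<\eps$ such that $\sfH+V$ has an eigenvalue $z$ with $\Im z>0$ and $|z-\lm|<\eps$.
\end{prop}

\begin{proof}
\emph{Step 1: channels.} We define an integer $p$ and a finite set of channels $c$. Each channel has a wave number $k_c\ne0$, a profile $\psi_c$ and a weight $\gamma_c$, and two channels $c_\pm$ are distinguished.

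Suppose first that all $\mu_j<\lm$ are simple, and put $p:=1$. Choose eigenfunctions with $[\psi_j]=(-1)^j$. The Riesz projections of $T_2$ are then $\Pi_j=(-1)^j(\cP\cdot,\psi_j)\psi_j$. The channels are the pairs $c=(j,\pm)$ with $\mu_j<\lm$, and
\[
k_c:=\pm\sqrt{\lm-\mu_j},\qquad\psi_c:=\psi_j,\qquad\gamma_c:=\ii(-1)^j .
\]
We distinguish $c_+:=(0,+)$ and $c_-:=(1,-)$.

If instead there is a double eigenvalue $\mu_*<\lm$, with eigenfunction $\psi_*$, put $p:=2$. The eigennilpotent $N$ of $\mu_*$ is $\cP$-self-adjoint and has rank one, so $N=\gamma(\cP\cdot,\psi_*)\psi_*$ with $\gamma\in\R\setminus\{0\}$. We use only two channels $c_\pm$, with wave numbers $\pm\sqrt{\lm-\mu_*}$, profile $\psi_*$ and weight $\gamma$.

Let $\kappa:=k_{c_+}-k_{c_-}$. In both cases $\gamma_{c_+}\gamma_{c_-}>0$. Since the $k_c$ are distinct and $|k_c|\le k_{c_+}$, the equation $|k_c-k_{c_\pm}|=\kappa$ holds only for $c=c_\mp$.

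\emph{Step 2: the resolvent.} Let $t\downarrow0$ and $z=\lm+t\zeta$ with $|\zeta-\ii|<1/2$. Let $\chi_t$ be the indicator function of $\Omega_t:=(0,1/t)\times\I$. Let $K_c(\zeta)$ be the operator in $L^2(0,1)$ with kernel
\[
\frac1{2|k_c|}\exp\Big(\frac{\ii\zeta|X-X'|}{2|k_c|}\Big)\mathbf 1_{\{k_c(X-X')>0\}} .
\]
Define $\cG(\zeta):=\bigoplus_c\gamma_cK_c(\zeta)^p$ and the uniformly bounded operators
\[
E_t\colon\bigoplus_cL^2(0,1)\to L^2(\Omega_t),\qquad(E_tu)(x,y):=t^{1/2}\sum_ce^{\ii k_cx}u_c(tx)\psi_c(y).
\]
We claim that, uniformly in $\zeta$,
\begin{equation}\label{res}
t^p\chi_t(\sfH-z)^{-1}\chi_t=E_t\cG(\zeta)E_t^*J+D_t(\zeta),\qquad\|D_t(\zeta)\|=O(t).
\end{equation}

To see this, decompose the resolvent by the Riesz projections of the eigenvalues of $T_2$ below $\lm$. The complementary part of $\sfH$ has its spectrum in $(\lm,\infty)$ by \cite[\S XIII.9]{RS}, so it contributes $O(1)$. Let $r_j:=(-\partial_x^2+\mu_j-z)^{-1}$, which has norm at most $2/t$. A simple eigenvalue contributes $r_j\otimes\Pi_j$, and a double one contributes $r_*\otimes\Pi_*-r_*^2\otimes N$. For $p=2$, only the term $-r_*^2\otimes N$ is not absorbed in $D_t$. The kernels of $r_j$ and $-r_j^2$ are
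\[
\frac{\ii}{2q}e^{\ii q|x-x'|}\qquad\text{and}\qquad\frac1{4q^2}\Big(|x-x'|+\frac{\ii}{q}\Big)e^{\ii q|x-x'|},
\]
where $q=\sqrt{z-\mu_j}=k+t\zeta/(2k)+O(t^2)$ and $k=\sqrt{\lm-\mu_j}$. Replace $q$ by $k+t\zeta/(2k)$ in the exponents and by $k$ elsewhere, and drop the term $\ii/q$. On $(0,1/t)^2$ this changes the relevant kernels by $O(t^{2-p})$, and hence the operators by $O(t^{1-p})$. Splitting into $x>x'$ and $x<x'$ and putting $X=tx$ gives \eqref{res}.

\emph{Step 3: averaging.} Let $v\in L^\infty(\I)$ satisfy $v(-y)=\overline{v(y)}$, and put
\[
Y_t:=2\cos(\kappa x)\,v(y)\,\chi_t,\qquad V_t:=t^pY_t\in\cV .
\]
The point $z$ is an eigenvalue of $\sfH+V_t$ if $1+\chi_t(\sfH-z)^{-1}V_t$ has a non-trivial kernel in $L^2(\Omega_t)$. We use \eqref{res}, factor out $1+D_tY_t$, and recall that the two products of a pair of bounded operators have the same non-zero eigenvalues. For small $t$ it then suffices that $\zeta$ be a zero of
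\[
\Delta_t(\zeta):=\det\nolimits_2\big(1+\cG(\zeta)M_t(\zeta)\big),\qquad M_t(\zeta):=E_t^*JY_t\big(1+D_t(\zeta)Y_t\big)^{-1}E_t .
\]
Here $\det_2$ is the regularized determinant for Hilbert--Schmidt operators \cite[Ch.~9]{Si}. The functions $\Delta_t$ are holomorphic and uniformly bounded in the disc.

Up to $O(t)$ in norm, $M_t$ is the multiplication by the matrix with entries
\[
2\cos(\kappa X/t)\,e^{\ii(k_d-k_c)X/t}\,(\cP v\psi_d,\psi_c).
\]
By the Riemann--Lebesgue lemma, $M_t$ converges in the weak operator topology to a constant Hermitian matrix $M$. Its entries are $M_{cd}=(\cP v\psi_d,\psi_c)$ if $|k_c-k_d|=\kappa$, and zero otherwise. It follows that
\[
\Delta_t(\zeta)\to\Delta(\zeta):=\det\nolimits_2\big(1+\cG(\zeta)M\big).
\]
Indeed, this is clear when $\cG(\zeta)$ is replaced by an operator of finite rank, and $\det_2$ is Lipschitz on bounded sets of Hilbert--Schmidt operators \cite[Thm.~9.2]{Si}. By Vitali's theorem the convergence is locally uniform. The function $\Delta$ is entire. It does not vanish for large $\Im\zeta$, because $\|K_c(\zeta)\|\le1/\Im\zeta$.

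\emph{Step 4: a zero of $\Delta$.} By Step~1, the channels $c_\pm$ decouple from the others in the equation $u+\cG(\zeta)Mu=0$. With $\beta:=M_{c_+c_-}$, this equation has a non-zero solution as soon as
\begin{equation}\label{lim}
u_{c_+}=\gamma_{c_+}\gamma_{c_-}|\beta|^2\,K_{c_+}(\zeta)^pK_{c_-}(\zeta)^p\,u_{c_+}
\end{equation}
has one. We can choose $v$ with
\[
\beta=\int_\I v(y)\psi_{c_-}(y)\overline{\psi_{c_+}(-y)}\,dy\ne0 .
\]
This is possible because the profiles are real-analytic and every bounded function has the form $v_1+\ii v_2$ with admissible $v_1,v_2$.

For $\zeta=\ii$, the kernel of $K_{c_+}^pK_{c_-}^p$ is bounded and strictly positive on $(0,1)^2$. By Jentzsch's theorem \cite[Thm.~V.6.6]{Sf}, an operator with such a kernel has a positive eigenvalue. Since $\gamma_{c_+}\gamma_{c_-}>0$, we can multiply $v$ by a positive constant so that \eqref{lim} has a non-zero solution. Then $\Delta(\ii)=0$, and Hurwitz's theorem gives zeros $\zeta_t\to\ii$ of $\Delta_t$. For small $t$, take $V=V_t$ and $z=\lm+t\zeta_t$.
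\end{proof}

\subsection{The accumulation set of a generic perturbation}

The next lemma is a version of \cite[Lem.~2]{Bo} for the strip.

\begin{lem}\label{lem:glue}
Let $U,V\in\cV$ have bounded supports, and put $U_s(x,y):=U(x-s,y)$. If $z_0\notin\R$ is an eigenvalue of $\sfH+V$, then $\operatorname{dist}(z_0,\sigma(\sfH+V+U_s))\to0$ as $s\to\infty$.
\end{lem}

\begin{proof}
By Theorem~\ref{thm:pi}\,(ii), there are arbitrarily small circles $\Gamma$ about $z_0$ that lie in $\rho(\sfH)\cap\rho(\sfH+U)\cap\rho(\sfH+V)$. The operator $V(\sfH-z)^{-1}$ is compact and continuous in $z$, and $\overline{U_s}\to0$ strongly. Hence $\|V(\sfH-z)^{-1}U_s\|\to0$ uniformly on $\Gamma$. The norm of $(\sfH+U_s-z)^{-1}$ does not depend on $s$. So the resolvent identity gives
\[
1+V(\sfH+U_s-z)^{-1}\to1+V(\sfH-z)^{-1}
\]
in norm, uniformly on $\Gamma$, and the limit is invertible. Thus $(\sfH+V+U_s-z)^{-1}$ is uniformly bounded for $z\in\Gamma$ and large $s$.

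Suppose there were no spectrum inside $\Gamma$ along some sequence $s\to\infty$. The maximum principle would then bound the resolvents at $z_0$. But an eigenfunction $u$ of $\sfH+V$ satisfies $(\sfH+V+U_s-z_0)u=U_su\to0$, a contradiction.
\end{proof}

\begin{thm}\label{thm:generic}
Let $a>0$ and $\alpha_0\in\R$. For all $V$ in a dense $G_\delta$ subset of $\cV$, the set of accumulation points in $\C$ of the non-real eigenvalues of $\sfH+V$ equals $[\mu_1,\infty)$. In particular, there are such potentials of arbitrarily small norm.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:pi}\,(ii), the accumulation set is always contained in $[\mu_1,\infty)$. For rational $\lm\in(\mu_1,\infty)\setminus\sigma(T_2)$ and $m\in\N$, let $\mathcal O_{\lm,m}$ be the set of $V\in\cV$ such that $\sfH+V$ has an eigenvalue in
\[
\{z\colon|z-\lm|<1/m,\ \Im z>0\}.
\]
This set is open, because isolated eigenvalues of finite multiplicity are stable \cite[Thm.~IV.3.16]{Ka}.

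It is also dense. Potentials $U$ with bounded support are dense in $\cV$. Given such a $U$, take an arbitrarily small $V$ from Proposition~\ref{prop:one}. By Lemma~\ref{lem:glue} and translation invariance, $U+V_{-s}\in\mathcal O_{\lm,m}$ for large $s$.

By Baire's theorem, the intersection of the sets $\mathcal O_{\lm,m}$ is a dense $G_\delta$. Each of its elements has non-real eigenvalues in every neighbourhood of every point of $[\mu_1,\infty)$.
\end{proof}

\begin{remark}
For $V_0=0$, the interval $[\mu_0,\mu_1)$ in the stability theorems \cite[Thms.~3.8, 3.10]{LS} therefore cannot be enlarged by a single point. We have not decided whether the bound in Theorem~\ref{thm:pi}\,(ii) is attained for every bounded $V_0$.
\end{remark}

\appendix
\section{Facts about spectra of type $\pi$}\label{app}

In \cite{AJT}, a point $\lm\in\sap(T)$ is of type $\pi_+$ if there is a closed subspace $\cH_\lm$ of finite codimension such that $\liminf[f_n]>0$ for all approximate eigensequences at $\lm$ that lie in $\cH_\lm$. We recall why this agrees with Definition~\ref{def:type}.

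Such a subspace has a finite-dimensional complement inside the dense set $\dom T$. The component of a weakly null sequence in that complement tends to zero in the graph norm, so $\cW_{\rm e}(T,\lm)\subset(0,1]$. If no such subspace exists, one can choose inductively an orthonormal sequence with $\|(T-\lm)f_n\|\le1/n$ and $[f_n]\le1/n$. Then $\cW_{\rm e}(T,\lm)\not\subset(0,1]$. Type $\pi_-$ is treated in the same way.

\begin{thm}[{\cite[Thms.~18, 19]{AJT}}]\label{thm:AJT}
Let $T$ and $T'$ be $J$-self-adjoint.
\begin{enumerate}[\upshape(i)]
\item If $(T-z)^{-1}-(T'-z)^{-1}$ is compact for some $z\in\rho(T)\cap\rho(T')$, then
\[
\big(\sigma_{\pi_\pm}(T)\cup\rho(T)\big)\cap\R=\big(\sigma_{\pi_\pm}(T')\cup\rho(T')\big)\cap\R .
\]
\item Let $I\subset\R\cap\overline{\rho(T)}$ be a compact interval with $I\cap\sigma(T)\subset\sigma_{\pi_+}(T)$ or $I\cap\sigma(T)\subset\sigma_{\pi_-}(T)$. Then $T$ has no non-real spectrum in some complex neighbourhood of $I$.
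\end{enumerate}
\end{thm}

\end{document}
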